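\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,cite}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[The porous medium limit via $L_1$-stability]{The porous medium limit of the thin film Muskat problem via $L_1$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The convergence of the thin film Muskat problem to the porous medium equation, as the density of the lighter fluid tends to zero, is deduced from one elementary $L_1$-stability inequality, with no strong compactness argument. In every space dimension this inequality yields the limit, its uniqueness, and a rate of convergence for the whole family. In addition, the $H^{-1}$-rate stated by Lauren\c cot and Matioc for $d\le4$ is proved.
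\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec:1}

Two thin layers of immiscible fluids, spreading under gravity over a flat impermeable bed, are modeled by the thin film Muskat problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
\p_t f&=\dv\big[f\nabla((1+R)f+Rg)\big],\\
\p_t g&=\mu R\,\dv\big[g\nabla(f+g)\big],
\end{aligned}
\right.
\qquad (t,x)\in(0,\infty)\times\R^d .
\end{equation}
The unknowns $f,g\ge0$ are the heights of the denser and of the lighter layer. In terms of the densities $\rho_->\rho_+$ and the viscosities $\mu_\pm$, the parameters are $R=\rho_+/(\rho_--\rho_+)$ and $\mu=\mu_-/\mu_+$. A derivation of \eqref{P} is given in \cite{EMM12}. Global weak solutions are obtained in \cite{LM13} from a gradient flow structure, their large time behavior is described in \cite{LM14}, and bounded weak solutions are constructed in \cite{LM21}.

Lauren\c cot and Matioc \cite{LM23} proved that \eqref{P} reduces to the porous medium equation
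\begin{equation}\label{PME}
\p_t f=\dv(f\nabla f),\qquad (t,x)\in(0,\infty)\times\R^d,
\end{equation}
when $\e\to0$ in the regime
\begin{equation}\label{PC}
R=\e\in(0,1),\qquad \mu=\overline\mu\,\e^{-\alpha},\qquad\text{with $\overline\mu>0$ and $\alpha\ge0$ fixed.}
\end{equation}
Our purpose is to give a simpler proof of this result. We keep their setting. Let $\cK$ be the set of probability densities in $L_2(\R^d)$ with finite second moment, let $Q_t:=(0,t)\times\R^d$, and define the energy and the entropy by
\[
\cE_\e(f,g):=\frac12\int_{\R^d}\big[f^2+\e(f+g)^2\big]\,dx,\qquad
\cH_\e(f,g):=\int_{\R^d}\Big[f\ln f+\frac1\mu\, g\ln g\Big]\,dx .
\]
We say that $\p_tu=\dv J$ holds \emph{weakly} if
\[
\int_{\R^d}(u(t)-u(0))\,\xi\,dx+\int_{Q_t}J\cdot\nabla\xi\,dx\,ds=0
\qquad\text{for all $t\ge0$ and $\xi\in C_c^\infty(\R^d)$.}
\]
The solutions whose limit is taken are those of the following existence result, which is \cite[Theorem~1.1]{LM13} for $d=1$ and is stated for all $d$ in \cite[Theorem~1.1]{LM23}.

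\begin{thm}\label{T:1}
Assume \eqref{PC} and let $f_0,g_0\in\cK$. There are $f_\e,g_\e:[0,\infty)\to\cK$, with initial values $f_0,g_0$, which belong to
\begin{equation}\label{reg}
L_\infty(0,\infty;L_2(\R^d))\cap C([0,\infty),(W^1_4(\R^d))')\cap L_2(0,t;H^1(\R^d))\quad\text{for all $t>0$}
\end{equation}
and have the following properties, where $h_\e:=f_\e+g_\e$ and $b_\e:=\nabla f_\e+\e\nabla h_\e$. The equations
\begin{equation}\label{Pe}
\p_tf_\e=\dv(f_\e b_\e),\qquad \p_tg_\e=\dv(\mu\e g_\e\nabla h_\e)
\end{equation}
hold weakly and, for almost all $t>0$,
\begin{align}
\cH_\e(f_\e(t),g_\e(t))+\int_{Q_t}\big[|\nabla f_\e|^2+\e|\nabla h_\e|^2\big]\,dx\,ds&\le\cH_\e(f_0,g_0),\label{ent}\\
\cE_\e(f_\e(t),g_\e(t))+\frac12\int_{Q_t}\big[f_\e|b_\e|^2+\mu\e^2g_\e|\nabla h_\e|^2\big]\,dx\,ds&\le\cE_\e(f_0,g_0).\label{ene}
\end{align}
\end{thm}

We fix $f_0,g_0\in\cK$ and any family $(f_\e,g_\e)$ with these properties. Constants $C$ depend only on $d$, $f_0$, $g_0$, and $\overline\mu$, unless indicated otherwise. As in \cite{LM23}, a \emph{weak solution} to \eqref{PME} is a function $f:[0,\infty)\to\cK$ in the class \eqref{reg} which solves \eqref{PME} weakly and satisfies
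\[
f\in L_\infty(0,t;L_1(\R^d,|x|^2dx)),\qquad \sqrt f\,\nabla f\in L_2(Q_t)\qquad\text{for all $t>0$}.
\]
The main result reads as follows.

\begin{thm}\label{MT1}
Let $d\ge1$ and assume \eqref{PC}. Equation \eqref{PME} has exactly one weak solution $f$ with $f(0)=f_0$. As $\e\to0$, we have $f_\e\to f$ in $L_2(Q_t)$ for all $t>0$. Moreover,
\begin{equation}\label{R1}
\|f_\e(t)-f(t)\|_1\le C(1+t)\sqrt\e,\qquad t\ge0,\ \e\in(0,1).
\end{equation}
\end{thm}

This contains \cite[Theorem~1.2]{LM23}, where convergence along a sequence is derived from an estimate on $\p_tf_\e$, a compact embedding of weighted spaces, and the Aubin--Lions--Simon theorem. It also contains the uniqueness part of \cite[Theorem~1.3]{LM23}, which is proved there for $d\le4$ by a separate duality argument. None of these tools enters the proof of Theorem~\ref{MT1}, and neither does any prior knowledge of \eqref{PME}. We differentiate in time the quantity
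\[
\int_{\R^d}\sqrt{(u-v)^2+\eta^2(u+v)^2}\,dx
\]
for $u=f_\e$ and $v=f_{\e'}$, and find that $(f_\e)$ is a Cauchy family in $L_1$. The derivative is easy to estimate because the integrand is homogeneous of degree one, so that only the \emph{difference} of the two velocities appears in it.

Convex one-homogeneous functions of two densities are a familiar tool for linear equations, see \cite{MMP05}. For nondegenerate Fokker--Planck equations, the $L_1$-distance is bounded by a weighted $L_2$-norm of the difference of the drifts in \cite{BRS16}. For degenerate equations, $L_1$-estimates are usually obtained by doubling the variables \cite{Ot96,CG99}; the Wasserstein distance is considered in \cite{CGS26}. We have not found our inequality, Proposition~\ref{P:1}, in the literature.

The second result is the remaining assertion of \cite[Theorem~1.3]{LM23}.

\begin{thm}\label{MT2}
Let $d\le4$ and assume \eqref{PC}. Then
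\begin{equation}\label{R2}
\|f_\e(t)-f(t)\|_{H^{-1}}\le Ce^{Ct}\e^{\frac{6d+36}{11d+36}},\qquad t\ge0,\ \e\in(0,1).
\end{equation}
\end{thm}

In the arXiv version of \cite{LM23}, the only one we have consulted, the concluding Gronwall argument bounds the \emph{square} of the left-hand side of \eqref{R2} by its right-hand side. It therefore gives half of the stated exponent. We recover that weaker bound in \eqref{half} by a short argument. To reach \eqref{R2} as stated we need two further lemmas, one of which uses classical facts about \eqref{PME} with smooth data. The complementary results \cite[Corollary~1.4 and Theorem~1.5]{LM23}, on bounded solutions and on $g_\e$, are not discussed here.

Section~\ref{Sec:2} contains the stability inequality and the complete proof of Theorem~\ref{MT1}. Theorem~\ref{MT2} is proved in Section~\ref{Sec:3}.

\section{$L_1$-stability and proof of Theorem~\ref{MT1}}\label{Sec:2}

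We first extract uniform bounds from \eqref{ent} and \eqref{ene}. This step follows \cite{LM23}.

\begin{lemma}\label{L:1}
For all $t\ge0$ and $\e\in(0,1)$,
\begin{align}
\|f_\e(t)\|_2^2+\int_{Q_t}f_\e|b_\e|^2\,dx\,ds&\le C,\label{B1}\\
\int_{\R^d}|x|^2f_\e(t)\,dx+\int_{Q_t}\big[|\nabla f_\e|^2+\e|\nabla h_\e|^2\big]\,dx\,ds&\le C(1+t).\label{B2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{ene} and weak continuity in time, we have \eqref{B1} and $\cE_\e(f_\e(t),g_\e(t))\le C$. Adding the equations \eqref{Pe} with weights $1$ and $1/\mu$ gives
\[
\p_t(f_\e+g_\e/\mu)=\tfrac12\Delta(f_\e^2+\e h_\e^2).
\]
We test with $|x|^2\chi(x/n)$, where $\chi$ is a smooth cut-off function equal to $1$ near the origin. The Laplacians of these functions are bounded uniformly in $n$, so Fatou's lemma yields
\[
\int_{\R^d}|x|^2(f_\e+g_\e/\mu)(t)\,dx\le C(1+t).
\]
Since $-r|x|^2-e^{-|x|^2}\le r\ln r\le r^2$ for $r\ge0$, and $\mu\ge\overline\mu$, it follows that $\cH_\e(f_\e(t),g_\e(t))\ge-C(1+t)$ and $\cH_\e(f_0,g_0)\le C$. Now \eqref{ent} gives \eqref{B2}.
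\end{proof}

Call a pair $(u,b)$ \emph{admissible} if $u:[0,\infty)\to L_1(\R^d)\cap L_2(\R^d)$ is non-negative, $\p_tu=\dv(ub)$ holds weakly, and, for all $t>0$,
\[
u\in L_\infty(0,t;L_1(\R^d)\cap L_2(\R^d)),\qquad \nabla u,\ b,\ \sqrt u\,b\in L_2(Q_t).
\]
The pairs $(f_\e,b_\e)$ and $(g_\e,\mu\e\nabla h_\e)$ are admissible, and so is $(f,\nabla f)$ for any weak solution $f$ to \eqref{PME}. Such pairs obey the chain rule, as one sees by mollifying in the manner of \cite{DL89}. Throughout, $u^\delta$ denotes the convolution of $u$ in $x$ with a standard mollifier of width $\delta$.

\begin{lemma}\label{L:2}
Let $(u_i,b_i)$, $1\le i\le n$, be admissible and $U:=(u_1,\dots,u_n)$. If $\Phi\in C^2([0,\infty)^n)$, $\Phi(0)=0$, and $(1+|y|)|D^2\Phi(y)|$ is bounded, then, for all $t\ge0$,
\begin{equation}\label{CR}
\int_{\R^d}\big[\Phi(U(t))-\Phi(U(0))\big]\,dx=-\sum_{i,j}\int_{Q_t}\p_i\p_j\Phi(U)\,u_ib_i\cdot\nabla u_j\,dx\,ds .
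\end{equation}
\end{lemma}

\begin{proof}
Since $\p_tu_i^\delta=\dv(u_ib_i)^\delta$ and $u_ib_i\in L_1(Q_t)$, the classical chain rule gives \eqref{CR} with $U^\delta$ and $(u_ib_i)^\delta$ in place of $U$ and $u_ib_i$. As $\delta\to0$, the left-hand side converges because $|\Phi(y)|\le C_\Phi(|y|+|y|^2)$. By the Cauchy--Schwarz inequality,
\[
|(u_ib_i)^\delta|^2\le u_i^\delta\,(u_i|b_i|^2)^\delta .
\]
The integrands on the right are thus bounded by $C_\Phi\big[(u_i|b_i|^2)^\delta+|\nabla u_j^\delta|^2\big]$, which converges in $L_1(Q_t)$. They converge almost everywhere along a sequence $\delta\to0$, and the generalized dominated convergence theorem applies.
\end{proof}

We come to the key estimate. In it, $e$ measures how far the two pairs are from solving the same porous medium equation.

\begin{prop}\label{P:1}
Let $(u,b)$ and $(v,c)$ be admissible, and set
\[
w:=u-v,\qquad z:=u+v,\qquad e:=(b-\nabla u)-(c-\nabla v).
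\]
Then, for all $t\ge0$,
\begin{equation}\label{ST}
\|w(t)\|_1\le\|w(0)\|_1+\|e\|_{L_2(Q_t)}\Big(\|z(0)\|_1+\tfrac14\|\nabla z\|_{L_2(Q_t)}^2\Big)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Given $\eta>0$, the norm $F(u,v):=\sqrt{(u-v)^2+\eta^2(u+v)^2}$ on $\R^2$ has the Hessian
\[
D^2F(u,v)=\frac{4\eta^2}{F^3}\begin{pmatrix}v^2&-uv\\-uv&u^2\end{pmatrix},\qquad (u,v)\ne(0,0),
\]
which is homogeneous of degree $-1$. We apply Lemma~\ref{L:2} to $F(\cdot+\sigma,\cdot+\sigma)-F(\sigma,\sigma)$ and let $\sigma\downarrow0$. The integrand on the left of \eqref{CR} is dominated by $F(u,v)(t)+F(u,v)(0)$. The one on the right is dominated by $C_\eta(|b|+|c|)(|\nabla u|+|\nabla v|)$ and vanishes where $z=0$. Hence
\[
\int_{\R^d}\big[F(u,v)(t)-F(u,v)(0)\big]\,dx=-\int_{Q_t\cap\{z>0\}}\frac{4\eta^2uv}{F^3}\,(b-c)\cdot(v\nabla u-u\nabla v)\,dx\,ds .
\]
We have $b-c=\nabla w+e$ and $2(v\nabla u-u\nabla v)=z\nabla w-w\nabla z$. Setting $K:=2\eta^2uvz/F^3$ and using $-p\cdot q\le|p-q|^2/4$, we see that the integrand, including its sign, is
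\[
-K(\nabla w+e)\cdot\Big(\nabla w-\frac wz\nabla z\Big)\le\frac K4\Big|e+\frac wz\nabla z\Big|^2\le\frac K2|e|^2+\frac{Kw^2}{2z^2}|\nabla z|^2 .
\]
The inequalities $4uv\le z^2$, $\eta z\le F$, and $|w|\le F$ show that
\[
K\le\frac{\eta^2z^3}{2F^3}\le\frac1{2\eta},\qquad \frac{Kw^2}{z^2}\le\frac{\eta^2zw^2}{2F^3}\le\frac\eta2 .
\]
As $|w|\le F\le|w|+\eta z$, we arrive at
\[
\|w(t)\|_1\le\|w(0)\|_1+\eta\Big(\|z(0)\|_1+\frac14\|\nabla z\|_{L_2(Q_t)}^2\Big)+\frac1{4\eta}\|e\|_{L_2(Q_t)}^2 .
\]
Taking the infimum over $\eta>0$ gives \eqref{ST}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
For two weak solutions to \eqref{PME} we have $e=0$, so \eqref{ST} proves uniqueness. For $(f_\e,b_\e)$ and $(f_{\e'},b_{\e'})$ we have $e=\e\nabla h_\e-\e'\nabla h_{\e'}$, so \eqref{ST} and \eqref{B2} give
\[
\|f_\e(t)-f_{\e'}(t)\|_1\le C(1+t)\big(\sqrt\e+\sqrt{\e'}\big),\qquad t\ge0 .
\]
Thus $f_\e(t)$ converges in $L_1(\R^d)$ to a probability density $f(t)$, with $f(0)=f_0$, and \eqref{R1} holds. It remains to check the convergence in $L_2(Q_t)$ and that $f$ is a weak solution.

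By Lemma~\ref{L:1} and lower semicontinuity,
\begin{equation}\label{B3}
\|f(t)\|_2\le C,\qquad \int_{\R^d}|x|^2f(t)\,dx+\|\nabla f\|^2_{L_2(Q_t)}\le C(1+t),\qquad t\ge0 .
\end{equation}
In particular $f(t)\in\cK$. By interpolation between $L_1$ and $L_2$, the convergence is locally uniform in time in $L_{4/3}(\R^d)\hookrightarrow(W^1_4(\R^d))'$, so $f$ lies in the class \eqref{reg}. Nash's inequality
\[
\|w\|_2\le C\|w\|_1^{2/(d+2)}\|\nabla w\|_2^{d/(d+2)},
\]
applied to $w=f_\e-f$, shows that $f_\e\to f$ in $L_2(Q_t)$.

Finally, \eqref{B2} implies $b_\e\rightharpoonup\nabla f$ in $L_2(Q_t)$. Both $f_\e$ and $\sqrt{f_\e}$ converge strongly in $L_2(Q_t)$, the latter because $|\sqrt{f_\e}-\sqrt f|^2\le|f_\e-f|$. Therefore $f_\e b_\e\rightharpoonup f\nabla f$ and $\sqrt{f_\e}\,b_\e\rightharpoonup\sqrt f\,\nabla f$ in $L_1(Q_t)$. The first convergence shows that $f$ solves \eqref{PME} weakly. The second, with \eqref{B1}, gives $\sqrt f\,\nabla f\in L_2(Q_t)$.
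\end{proof}

\section{The error in $H^{-1}$ and proof of Theorem~\ref{MT2}}\label{Sec:3}

From now on $d\le4$, so that $H^1(\R^d)\hookrightarrow L_4(\R^d)$. Fix $T>0$ and $\e\in(0,1)$. We write $\|\cdot\|_{p,q}$ for the norm of $L_p(0,T;L_q(\R^d))$, and $A\lesssim B$ if $A\le C(1+T)^CB$. Let
\[
w:=f_\e-f,\qquad \Psi:=\nabla(-\Delta)^{-1}w,\quad\text{that is,}\quad \widehat\Psi(\xi)=i\xi|\xi|^{-2}\widehat w(\xi).
\]
Since $w(t)$ has mean zero, \eqref{B2} and \eqref{B3} give $|\widehat w(t,\xi)|\lesssim|\xi|$ on $[0,T]$. As $w(t)$ is also bounded in $L_2(\R^d)$, the field $\Psi(t)$ is bounded in $H^1(\R^d)$ on $[0,T]$. Moreover,
\[
\dv\Psi=-w,\qquad \|w\|_{H^{-1}}\le\|\Psi\|_2,\qquad \|\nabla\Psi\|_q\le C_q\|w\|_q\quad(1<q<\infty),
\]
the last bound being the Calder\'on--Zygmund inequality. We shall estimate the number $N\ge0$ defined by
\[
N^2:=\sup_{[0,T]}\|\Psi\|_2^2+\int_{Q_T}(f_\e+f)w^2\,dx\,dt .
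\]
It is finite because $\|u\|_3^3\le C\|u\|_2\|u\|_{H^1}^2$. The next lemma is the homogeneous counterpart of \cite[Lemma~3.2]{LM23}. It has no lower order term, so Gronwall's lemma will not be needed.

\begin{lemma}\label{L:3}
We have
\begin{equation}\label{EN}
N^2\le4\e\int_0^T\Big|\int_{\R^d}f_\e\nabla h_\e\cdot\Psi\,dx\Big|\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ solves $\p_tw=\dv J$ weakly, with $w(0)=0$ and
\[
J:=f_\e b_\e-f\nabla f=\tfrac12\nabla(f_\e^2-f^2)+\e f_\e\nabla h_\e .
\]
Here $J\in L_2(0,T;L_{4/3}(\R^d))$, since $\sqrt{f_\e}$ and $\sqrt f$ lie in $L_\infty(0,T;L_4(\R^d))$. Thus $-\p_t\Psi^\delta$ is the $L_2$-orthogonal projection of $J^\delta$ onto gradient fields, and
\[
\|\Psi^\delta(t)\|_2^2=-2\int_{Q_t}J^\delta\cdot\Psi^\delta\,dx\,ds .
\]
We may let $\delta\to0$ because $\Psi\in L_\infty(0,T;L_4(\R^d))$. At almost every time, $f_\e^2-f^2\in W^1_{4/3}(\R^d)$ and $\Psi\in W^1_4(\R^d)$. An integration by parts therefore yields
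\[
\|\Psi(t)\|_2^2+\int_{Q_t}(f_\e+f)w^2\,dx\,ds=-2\e\int_{Q_t}f_\e\nabla h_\e\cdot\Psi\,dx\,ds
\]
for all $t\in[0,T]$, and \eqref{EN} follows.
\end{proof}

As in \cite{LM23}, we measure $\Psi$ in $L_{12}$. Put
\[
a:=\frac{5d}{2(d+6)}\in(0,1],\qquad\text{so that}\qquad \frac3{3+a}=\frac{6d+36}{11d+36}.
\]
The Gagliardo--Nirenberg inequality \cite{Ni59} gives $\|\Psi\|_{12}\le C\|\nabla\Psi\|_3^a\|\Psi\|_2^{1-a}$. Since $|w|\le f_\e+f$, we obtain
\begin{equation}\label{GN}
\|w\|_{3,3}\le N^{2/3},\qquad \|\Psi\|_{3,12}\lesssim N^{1-a/3}.
\end{equation}
Also $\|f_\e\|_{12/5}\le\|f_\e\|_2^{2/3}\|f_\e\|_4^{1/3}$, so $\|f_\e\|_{6,12/5}\lesssim1$ by Lemma~\ref{L:1}. H\"older's inequality then gives, for any function $k$,
\begin{equation}\label{HO}
\int_{Q_T}|f_\e\nabla k\cdot\Psi|\,dx\,dt\le\|f_\e\|_{6,12/5}\|\nabla k\|_{2,2}\|\Psi\|_{3,12}\lesssim\|\nabla k\|_{2,2}\,N^{1-a/3}.
\end{equation}
The choice $k=h_\e$ in \eqref{HO}, with \eqref{EN} and \eqref{B2}, leads to $N^2\lesssim\sqrt\e\,N^{1-a/3}$. Consequently,
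\begin{equation}\label{half}
\|f_\e(T)-f(T)\|_{H^{-1}}^2\le N^2\lesssim\e^{\frac{6d+36}{11d+36}},
\end{equation}
which is the estimate that the argument of \cite{LM23} establishes.

To remove the square we must avoid the factor $\e^{-1/2}$ coming from $\nabla h_\e$. We shall split off a part of $h_\e$ that is bounded in $L_2$ and move the derivative away from it. The next two lemmas make this possible.

\begin{lemma}\label{L:4}
Let $M:=1/(\mu\e)$, $G:=\min\{g_\e,M\}$, and $k:=h_\e-G$. Then
\[
\|G\|_{\infty,2}+\|\nabla k\|_{2,2}+\sqrt\e\,\|\nabla G\|_{2,2}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(r)=\min\{1,M/r\}$, so that $\min\{r,M\}^2\le2\Phi(r)\le r^2$. Set $m:=\mu\e g_\e\Phi''(g_\e)=\min\{g_\e/M,1\}$. We apply Lemma~\ref{L:2} to $(g_\e,\mu\e\nabla h_\e)$ and use $2\nabla h_\e\cdot\nabla g_\e\ge|\nabla g_\e|^2-|\nabla f_\e|^2$ to find
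\[
\|G(t)\|_2^2+\int_{Q_t}m|\nabla g_\e|^2\,dx\,ds\le\|g_0\|_2^2+\int_{Q_t}|\nabla f_\e|^2\,dx\,ds .
\]
Now $k=f_\e+(g_\e-M)_+$, $m=1$ on $\{g_\e>M\}$, and $|\nabla G|\le|\nabla h_\e|+|\nabla f_\e|$. The claim thus follows from \eqref{B2}.
\end{proof}

The second lemma concerns only \eqref{PME}. It rests on the known formula for the dissipation of $\int v|\nabla v|^2\,dx$, see \cite{Ot01,AB20}. Related $L_4$-bounds for the gradient appear in \cite{AB20,DP20}.

\begin{lemma}\label{L:5}
We have $\|f\|_{1,\infty}+\|\nabla f\|_{3/2,12/5}\lesssim1$.
\end{lemma}

\begin{proof}
We use the following classical facts, see \cite[Chapters~3 and~9]{Va07} and \cite{LSU68}. If $0\le v_0\in C_c^\infty(\R^d)$ and $\sigma>0$, then \eqref{PME} has a smooth solution $v_\sigma\ge\sigma$ with initial value $v_0+\sigma$, and $v_\sigma-\sigma\in C^1([0,\infty),H^j(\R^d))$ for all $j$. As $\sigma\downarrow0$, these solutions decrease to a bounded function $v\in C([0,\infty),L_1(\R^d))$ which solves \eqref{PME} weakly, has initial value $v_0$, is compactly supported on bounded time intervals, and satisfies
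\begin{equation}\label{SM}
\|v(t)\|_\infty\le C\|v_0\|_1^{2/(d+2)}t^{-d/(d+2)},\qquad t>0 .
\end{equation}

For $V=v_\sigma$, consider the integrals over $\R^d$
\begin{gather*}
I:=\int V|\nabla V|^2,\qquad P:=\int|\nabla V|^4,\qquad E:=\int V|\nabla V|^2\Delta V,\\
A:=\int V^2|D^2V|^2,\qquad B:=\int V^2(\Delta V)^2 .
\end{gather*}
Since $\p_tV=V\Delta V+|\nabla V|^2=\frac12\Delta V^2$, integration by parts gives
\[
E+P=\frac12\int V^2\Delta|\nabla V|^2=A+\int V^2\nabla V\cdot\nabla\Delta V=A-B-2E,
\]
and hence
\[
I'=\int\big[|\nabla V|^2\p_tV-2(\p_tV)^2\big]=-2B-3E-P=-(A+B).
\]
Furthermore, $P=-\int V\dv(|\nabla V|^2\nabla V)\le(\sqrt B+2\sqrt A)\sqrt P$, so that $P\le5(A+B)=-5I'$. Together with $\frac{d}{dt}\|V-\sigma\|_2^2=-2I$, this implies
\begin{equation}\label{L4}
\int_0^\infty P\,dt\le5I(0),\qquad \int_0^\infty tP\,dt\le5\int_0^\infty I\,dt\le\frac52\|v_0\|_2^2 .
\end{equation}

Both bounds pass to $v$ as $\sigma\downarrow0$. The first one and the compact support show that $(v,\nabla v)$ is admissible, so Proposition~\ref{P:1} gives $\|v(t)-f(t)\|_1\le\|v_0-f_0\|_1$. Letting $v_0\to f_0$ in $L_1(\R^d)\cap L_2(\R^d)$, we deduce from \eqref{SM} and \eqref{L4} that
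\[
\|f(t)\|_\infty\le Ct^{-d/(d+2)},\qquad \int_0^\infty t\|\nabla f\|_4^4\,dt\le C .
\]
Thus $\|f\|_{1,\infty}\lesssim1$ and, by H\"older's inequality, $\|\nabla f\|_{1,4}\le C\big(\int_0^Tt^{-1/3}dt\big)^{3/4}\lesssim1$. Finally, $\|\nabla f\|_{3/2,12/5}\le\|\nabla f\|_{2,2}^{2/3}\|\nabla f\|_{1,4}^{1/3}\lesssim1$ by \eqref{B3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
With $G$ and $k$ from Lemma~\ref{L:4}, we write
\[
f_\e\nabla h_\e=f_\e\nabla k+f\nabla G+w\nabla G,
\]
and denote by $T_1,T_2,T_3$ the corresponding contributions to the time integral in \eqref{EN}. By \eqref{HO} and Lemma~\ref{L:4}, $T_1\lesssim N^{1-a/3}$.

\medskip
\noindent\textbf{The term $T_2$.} At almost every time,
\[
\int_{\R^d}f\nabla G\cdot\Psi\,dx=\int_{\R^d}G\,(fw-\nabla f\cdot\Psi)\,dx .
\]
Hence Lemmas~\ref{L:4} and~\ref{L:5} and \eqref{GN} give
\[
T_2\le\|G\|_{\infty,2}\Big(\|f\|_{1,\infty}^{1/2}\|\sqrt f\,w\|_{2,2}+\|\nabla f\|_{3/2,12/5}\|\Psi\|_{3,12}\Big)\lesssim N+N^{1-a/3}.
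\]

\medskip
\noindent\textbf{The term $T_3$.} We work at a fixed time and integrate by parts only in the smooth part of $w$. For $\delta\in(0,1]$,
\[
\int_{\R^d}w\nabla G\cdot\Psi\,dx=\int_{\R^d}\big[(w-w^\delta)\nabla G\cdot\Psi-G\nabla w^\delta\cdot\Psi+Gw^\delta w\big]\,dx .
\]
The usual bounds for mollifiers, the inequality $\|\cdot\|_{12/5}^2\le\|\cdot\|_2\|\cdot\|_3$, and $d\le4$ yield
\begin{gather*}
\delta^{-1/2}\|w-w^\delta\|_{12/5}+\delta^{1/2}\|\nabla w^\delta\|_{12/5}\le C\|\nabla w\|_2^{1/2}\|w\|_3^{1/2},\\
\|w^\delta\|_6\le C\delta^{-2/3}\|w\|_3 .
\end{gather*}
We choose $1/\delta=\lambda:=1+\|\nabla G\|_2$. Since $\|G\|_2\lesssim1$, we get
\[
\Big|\int_{\R^d}w\nabla G\cdot\Psi\,dx\Big|\lesssim\lambda^{1/2}\|\nabla w\|_2^{1/2}\|w\|_3^{1/2}\|\Psi\|_{12}+\lambda^{2/3}\|w\|_3^2 .
\]
Now $\|\lambda\|_{L_2(0,T)}\lesssim\e^{-1/2}$ and $\|\nabla w\|_{2,2}\lesssim1$. We integrate in time, using H\"older's inequality with exponents $(4,4,6,3)$ and $(3,3/2)$. By \eqref{GN},
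\[
T_3\lesssim\e^{-1/4}N^{(4-a)/3}+\e^{-1/3}N^{4/3}.
\]

\medskip
\noindent\textbf{Conclusion.} Inserting the three bounds in \eqref{EN}, we find
\[
N^2\lesssim\e N^{1-a/3}+\e N+\e^{3/4}N^{(4-a)/3}+\e^{2/3}N^{4/3}.
\]
Keeping the largest of the four terms and solving for $N$ gives
\[
N\lesssim\max\big\{\e^{3/(3+a)},\ \e,\ \e^{9/(8+4a)}\big\}=\e^{3/(3+a)},
\]
since $9/(8+4a)\ge3/(3+a)$ for $a\le1$. As $\|w(T)\|_{H^{-1}}\le N$ and $(1+T)^C\le e^{CT}$, this proves \eqref{R2}.
\end{proof}

\end{document}
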